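\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}^{d-1}}
\def\Ex{{\mathbb E}}
\def\E{\mathcal E}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\def\ec{\varepsilon_{\mathrm c}}
\def\eg{\varepsilon_{\mathrm G}}
\def\ird{\int_{\R^d}}

\numberwithin{equation}{section}

\begin{document}
\title[The critical temperature for ground states]{The critical temperature for ground states\\ of aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study free energies on $\R^d$ made of the Boltzmann entropy at temperature $\eps$ and a nonnegative interaction potential $W$. Carrillo, Delgadino and Patacchini showed that ground states exist when the virial $x\cdot\nabla W$ stays strictly above $2d\eps$ at infinity, and do not when it stays strictly below. We treat the range in between. In the plane we find the critical temperature of every logarithmically growing potential with bounded virial, without any symmetry, and show that Gaussian trial states detect it. We show that they fail to do so in every dimension $d\ge3$. At the critical temperature itself we give, in all dimensions, necessary and sufficient conditions for boundedness from below and for existence, under an angular regularity assumption. For attractive radial potentials with unimodal virial, a ground state exists if and only if $\int(x\cdot\nabla W-2d\eps)\,dx>0$.
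\end{abstract}
\maketitle

\section{Introduction}

Let $W\colon\R^d\to[0,\infty]$ be an \emph{interaction potential} and $\eps>0$ a \emph{temperature}. The aggregation-diffusion, or McKean--Vlasov, equation
\begin{equation*}
\partial_t\rho=\nabla\cdot\big((\nabla W*\rho)\rho\big)+\eps\Delta\rho
\end{equation*}
moves a probability density $\rho$ along the Wasserstein gradient flow of the \emph{free energy}
\begin{equation}\label{energy}
E_\eps(\rho)=\frac12\ird\ird W(x-y)\rho(x)\rho(y)\,dx\,dy+\eps\ird\rho\log\rho\,dx;
\end{equation}
see the survey \cite{CCY}. We ask for which $W$ and $\eps$ this energy has a \emph{ground state}, that is, a global minimizer. There is a \emph{critical temperature} $\ec\in[0,\infty]$ such that $E_\eps$ is bounded below for $\eps<\ec$ and is not for $\eps>\ec$. The two main problems are to find $\ec$ and to decide what happens at $\eps=\ec$.

The reference result is due to Carrillo, Delgadino and Patacchini \cite[Theorem 6.1]{CDP}. It is stated in terms of the \emph{virial} $x\cdot\nabla W$ and gives no information when
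\begin{equation}\label{gap}
\liminf_{|x|\to\infty}x\cdot\nabla W(x)\le 2d\eps\le\limsup_{|x|\to\infty}x\cdot\nabla W(x).
\end{equation}
At lower temperatures ground states exist, and at higher ones the energy is not bounded below. This identifies $\ec=L/(2d)$ if the virial has a limit $L$, but it never covers $\eps=\ec$. The dichotomy has since been carried over to domains with boundary \cite{MF} and to Cartan--Hadamard manifolds \cite{FP}. The pure logarithm, which is not bounded below, is governed by the logarithmic Hardy--Littlewood--Sobolev (HLS) inequality \cite{CL,Beckner}; see \cite{BDP,BCC} for the Keller--Segel model and \cite{DL,DFJ} for versions with an external potential. To our knowledge the range \eqref{gap} has remained open. It is the subject of this paper.

Our first main result (Theorem \ref{thm:temperature}) concerns logarithmically growing potentials with bounded virial, with no symmetry and no bound on angular derivatives. In the plane we prove that
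\begin{equation*}
\ec=\liminf_{r^2|I|\to\infty}\ \frac{1}{2\log(r^2|I|)}\,\frac1{|I|}\int_IW(r\theta)\,d\theta,
\end{equation*}
where $r\ge1$ and $I$ runs over arcs of the unit circle, and that ground states exist for all $\eps<\ec$. The proof shows that $\ec$ can be found by testing the energy on Gaussians alone. For $d\ge3$ it gives two-sided bounds. Its main ingredient is a bound on the variation of the law of the direction $(X-X')/|X-X'|$, where $X$ and $X'$ are independent. We borrow the Fourier approach to such laws from work on projections and direction sets \cite{Falconer,IMS}.

It is then natural to conjecture that, for these potentials, $E_\eps$ is bounded below whenever it is bounded below on Gaussians. Our second main result (Theorem \ref{thm:counter}) shows that nothing beyond Theorem \ref{thm:temperature} is true in this direction for $d\ge2$. The conjecture can fail on a whole interval of temperatures if $d\ge3$. It can fail at $\eps=\ec$ in every dimension $d\ge2$, even if the virial converges.

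The third main result (Theorems \ref{thm:critical} and \ref{thm:virial}) deals with the critical temperature itself, in all dimensions. Under an angular regularity assumption, $E_\eps$ is bounded below if and only if $W-2d\eps\log|x|$ is. If this function also varies slowly at infinity, ground states exist if and only if some density has energy at most an explicit threshold. This covers all radial potentials whose virial converges. The strategy is that of Brezis and Nirenberg \cite{BN} and Lions \cite{Lions}; see \cite{Okikiolu} for the logarithmic HLS functional on compact manifolds and \cite{SST} for a threshold criterion at zero temperature. We also show, without symmetry, that the pointwise condition of \cite{CDP} can be relaxed to
\begin{equation}\label{intcond}
\ird\big(x\cdot\nabla W(x)-2d\eps\big)\,dx>0,
\end{equation}
under mild assumptions on the negative part of the integrand. For attractive radial potentials with unimodal virial, \eqref{intcond} is necessary and sufficient at every temperature (Corollary \ref{cor:iff}).

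Two questions are not settled here, both for potentials that are irregular in the angular variable. For $d\ge3$ we have only bounds on $\ec$, and at $\eps=\ec$ we have only sufficient conditions. Section 2 contains the definitions and the compactness lemmas needed later.

\section{Preliminaries}

We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $a^\pm=\max\{\pm a,0\}$ and $\log^\pm t=(\log t)^\pm$. We often use the subadditive function $\ell(x)=\log(1+|x|)$. Constants $C$ may depend on $d$, $W$, $\eps$ and previously fixed parameters, but not on densities or indices.

\subsection{Definition of the energy}
As in \cite{CDP}, hypothesis {\bf (H)} means that $W\colon\R^d\to[0,\infty]$ is even, lower semicontinuous and locally integrable. We call $W$ \emph{differentiable away from the origin} if it is $C^1$ on $\R^d\setminus\{0\}$.

Let $\A$ be the set of probability densities with $\rho\log\rho\in L^1$, and let $\A_{\log}$ be the subset on which $\int\ell\rho<\infty$. We put
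\begin{equation*}
f_\rho(z)=\ird\rho(x+z)\rho(x)\,dx,\qquad \W(\rho)=\frac12\ird Wf_\rho,\qquad \E^\pm(\rho)=\ird\rho\log^\pm\rho,
\end{equation*}
and $\E=\E^+-\E^-$. Then $E_\eps=\W+\eps\E$ maps $\A$ to $(-\infty,\infty]$, and a \emph{ground state} is a minimizer on $\A$. Dilations are denoted by $\rho_\lambda=\lambda^{-d}\rho(\cdot/\lambda)$.

The \emph{truncations} of $\rho$ are its normalized restrictions to $\{\rho\le k\}\cap B_k$. Their energies tend to $E_\eps(\rho)$ by monotone and dominated convergence. After mollifying them, we see that $\inf E_\eps$ is also the infimum over smooth compactly supported densities, which is the one used in \cite{CDP}.

We set $\ec=\sup\{\eps>0:\inf E_\eps>-\infty\}$, with $\sup\emptyset=0$. The identity
\begin{equation}\label{mono}
E_\eps=\frac{\eps}{\eps'}E_{\eps'}+\Big(1-\frac\eps{\eps'}\Big)\W,\qquad \eps<\eps',
\end{equation}
shows that $\inf E_\eps>-\infty$ for every $\eps<\ec$. We define $\eg\ge\ec$ in the same way, taking the infimum over nondegenerate Gaussian densities only.

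If $\rho$ is a minimizer, on $\A$ or among the densities supported in a given ball, the variations $(1+t\varphi)\rho$ with $\varphi$ bounded and $\int\varphi\rho=0$ give the Euler--Lagrange equation
\begin{equation}\label{EL}
\eps\log\rho+W*\rho=\eps\E(\rho)+2\W(\rho)\qquad\text{a.e. on }\{\rho>0\}.
\end{equation}
Since $W\ge0$, such a minimizer is bounded.

\subsection{Entropy estimates}
For $a,t\ge0$ we have
\begin{equation}\label{young}
t\log^-t\le at+e^{-a}\qquad\text{and}\qquad at\le t\log^+t+e^a.
\end{equation}
Let $\kappa>1$. The first inequality gives, for measurable $D$ and any $y\in\R^d$,
\begin{equation}\label{carleman}
\int_D\rho\log^-\rho\le\kappa d\int_D\ell(x-y)\rho(x)\,dx+\int_D(1+|x-y|)^{-\kappa d}\,dx.
\end{equation}
The second, with $a=\frac d\kappa\log\frac\delta{|x-y|}$, gives
\begin{equation}\label{sing1}
d\ird\log^+\frac{\delta}{|x-y|}\,\rho(y)\,dy\le\kappa\int_{B_\delta(x)}\rho\log^+\rho+C_\kappa\delta^d.
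\end{equation}
Let $Q_\rho(\delta)=\sup_x\int_{B_\delta(x)}\rho$. Integrating \eqref{sing1} against $\rho$, we get
\begin{equation}\label{sing2}
d\ird\log^+\frac\delta{|z|}\,f_\rho(z)\,dz\le\kappa Q_\rho(\delta)\E^+(\rho)+C_\kappa\delta^d.
\end{equation}
We also note that there is always a point $y$ with $\int\ell(x-y)\rho(x)\,dx\le\int\ell f_\rho$.

\subsection{Compactness for the logarithmic HLS functional}
The functional
\begin{equation*}
\F(\rho)=\E(\rho)+d\ird\log|z|\,f_\rho(z)\,dz
\end{equation*}
is finite on $\A_{\log}$ and invariant under translations and dilations.

\begin{theorem}[logarithmic HLS inequality \cite{CL,Beckner}]
Let $h$ be the probability density proportional to $(1+|x|^2)^{-d}$. Then $\F(\rho)\ge c_d:=\F(h)$ for all $\rho\in\A_{\log}$.
\end{theorem}

We call $\sigma$ \emph{normalized} if $\int_{B_1}\sigma=Q_\sigma(1)=1/2$. The function $Q_\rho$ is continuous and the supremum defining it is attained. Hence every $\rho$ is a translate of $\sigma_\lambda$ for some normalized $\sigma$ and some $\lambda>0$. For $d=2$, results close to the next lemma are in \cite[Theorem 1.9]{BCC} and \cite{Carlen}. We give a direct proof for all $d$.

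\begin{lemma}\label{lem:compact}
Let $\sigma_n\in\A_{\log}$ be normalized, with $\F(\sigma_n)$ bounded. Along a subsequence, $\sigma_n\rightharpoonup\sigma$ and $f_{\sigma_n}\rightharpoonup f_\sigma$ weakly in $L^1$, where $\sigma\in\A_{\log}$ and $\F(\sigma)\le\liminf\F(\sigma_n)$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We show that every normalized $\sigma\in\A_{\log}$ satisfies
\begin{equation}\label{coercive}
\F(\sigma)\ge\frac14\E^+(\sigma)+\frac d4\ird\ell\sigma-C.
\end{equation}
We have $\log|z|\ge\ell(z)-\log2-\log^+(1/|z|)$. So \eqref{sing2} with $\delta=1$ and $\kappa=3/2$ gives
\begin{equation*}
\F(\sigma)\ge\frac14\E^+(\sigma)-\E^-(\sigma)+d\iint\ell(x-y)\sigma(x)\sigma(y)\,dx\,dy-C.
\end{equation*}
The pairs with exactly one point in $B_1$ contribute at least $\int\ell\sigma-C$ to the double integral. By \eqref{carleman} with $D=B_1^c$ and $\kappa=5/4$, the pairs with both points outside $B_1$ contribute at least $\frac12\cdot\frac4{5d}\E^-(\sigma)-C$. Thus $\F\ge\frac14\E^++d\int\ell\sigma-\frac35\E^--C$. Since $\E^-\le\frac54d\int\ell\sigma+C$, we obtain \eqref{coercive}.

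\medskip
\textit{Step 2.} By \eqref{coercive} the sequence is tight and uniformly integrable, so a subsequence converges weakly in $L^1$ to a probability density $\sigma$. By convexity and \eqref{carleman}, $\sigma\in\A_{\log}$. The densities $f_{\sigma_n}$ converge narrowly to $f_\sigma$. They are averages of translates of $\sigma_n$, hence uniformly integrable, and so they converge weakly in $L^1$. Since $\sup_nQ_{\sigma_n}(\delta)\to0$ as $\delta\to0$, \eqref{sing2} gives
\begin{equation*}
o(\delta):=\sup_n\,d\ird\log^+\frac{\delta}{|z|}\,f_{\sigma_n}(z)\,dz\longrightarrow0\qquad\text{as }\delta\to0.
\end{equation*}

Let $\F^R$ be the functional $\F$ with $x$ and $y$ restricted to $B_R$. Writing $\log|z|=\log\max\{|z|,\delta\}-\log^+(\delta/|z|)$ and using the convexity of the entropy, we get $\F^R(\sigma)\le\liminf\F^R(\sigma_n)$. Moreover $\F^R(\sigma)\to\F(\sigma)$ as $R\to\infty$.

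To estimate the remainder, choose $R_0$ with $\int_{B_{R_0}}\sigma_n\ge7/8$ for all $n$. If $R$ is large, then $\log|x-y|\ge\frac67\ell(y)$ for $|x|\le R_0$ and $|y|\ge R$. Hence, for $0<\delta<1$,
\begin{equation*}
\F(\sigma_n)-\F^R(\sigma_n)\ge\int_{B_R^c}\Big(\sigma_n\log\sigma_n+\frac{3d}2\ell\sigma_n\Big)-2d\log\frac1\delta\int_{B_R^c}\sigma_n-o(\delta).
\end{equation*}
By \eqref{carleman} the first integral is at least $-\int_{B_R^c}(1+|x|)^{-3d/2}dx$. We conclude by letting $n\to\infty$, then $R\to\infty$, then $\delta\to0$.
\end{proof}

\subsection{Two existence lemmas}
For a given $\eps$ we use throughout the notation
\begin{equation}\label{defV}
V(x)=W(x)-2d\eps\log|x|,\qquad g(x)=\liminf_{\lambda\to\infty}V(\lambda x).
\end{equation}
Under {\bf (H)}, $V$ is lower semicontinuous with $V(0)=\infty$, and $g$ is homogeneous of degree zero. On $\A_{\log}$ we have
\begin{equation}\label{split}
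E_\eps(\rho_\lambda)=\eps\F(\rho)+\frac12\ird V(\lambda z)f_\rho(z)\,dz.
\end{equation}

\begin{lemma}\label{lem:alternative}
Assume {\bf (H)} and that $V$ is bounded below. Then $\inf E_\eps>-\infty$. If there is no ground state, then there is $\sigma\in\A_{\log}$ with
\begin{equation*}
\inf E_\eps\ge E^\infty_\eps(\sigma):=\eps\F(\sigma)+\frac12\ird gf_\sigma.
\end{equation*}
\end{lemma}

\begin{proof}
The energy is infinite outside $\A_{\log}$, so the lower bound follows from \eqref{split}. After translations, a minimizing sequence has the form $(\sigma_n)_{\lambda_n}$ with $\sigma_n$ normalized and $\F(\sigma_n)$ bounded. We pass to the subsequence of Lemma \ref{lem:compact} and assume that $\lambda_n\to\lambda\in[0,\infty]$. Then
\begin{equation*}
\inf E_\eps\ge\eps\F(\sigma)+\frac12\liminf_{n\to\infty}\ird V(\lambda_nz)f_{\sigma_n}(z)\,dz.
\end{equation*}
If $\lambda<\infty$, the lower limit is at least $\int V(\lambda z)f_\sigma(z)\,dz$ by lower semicontinuity. This excludes $\lambda=0$ and shows that $\sigma_\lambda$ is a ground state. If $\lambda=\infty$, then for each $k$ and all large $n$,
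\[
V(\lambda_nz)\ge g_k(z):=\min\Big\{k,\inf_{s\ge k}V(sz)\Big\}.
\]
The functions $g_k$ are bounded and increase to $g$, so the lower limit is at least $\int gf_\sigma$.
\end{proof}

A tight minimizing sequence has bounded $\lambda_n$. So, when $V$ is bounded below, the relaxed energy of \cite{CDP} has a minimizer exactly when $E_\eps$ has a ground state in our sense.

\begin{lemma}\label{lem:subcritical}
Assume {\bf (H)} and that $C^{-1}\log|x|\le W(x)\le C\log|x|$ for large $|x|$. Then there is a ground state for every $\eps<\ec$.
\end{lemma}

\begin{proof}
By the direct method, $E_\eps$ has a minimizer $\rho_n$ among the densities supported in $\overline{B_n}$. By truncation, $E_\eps(\rho_n)\to\inf E_\eps$. Using \eqref{mono} with $\eps<\eps'<\ec$, we see that $\W(\rho_n)$, and hence $\E(\rho_n)$, is bounded. The right-hand side $\mu_n$ of \eqref{EL} is therefore bounded, and $\rho_n\le C$. After translations we also have $\int\ell\rho_n\le C$. So a subsequence converges weakly in $L^1$ to some $\rho\in\A_{\log}$.

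Let $E_\eps^R$ be the energy with $x$ and $y$ restricted to $B_R$. Multiplying \eqref{EL} by $\rho_n$ and integrating over $B_R^c$, we find
\begin{equation*}
E_\eps(\rho_n)=E_\eps^R(\rho_n)+\mu_n\int_{B_R^c}\rho_n-\frac12\int_{B_R^c}\int_{B_R^c}W(x-y)\rho_n(x)\rho_n(y)\,dx\,dy.
\end{equation*}
Since $W$ is bounded by an integrable function plus $C\ell$, the last two terms are at most $C\int_{B_R^c}\rho_n\le C/\log(1+R)$ in absolute value. Lower semicontinuity on $B_R$ gives $\inf E_\eps\ge E^R_\eps(\rho)-C/\log(1+R)$. We let $R\to\infty$.
\end{proof}

\section{The critical temperature}

We say that $W$ satisfies {\bf (L)} if it satisfies {\bf (H)}, is differentiable away from the origin, and
\begin{equation*}
\Lambda:=\sup_{|x|\ge1}|x\cdot\nabla W(x)|<\infty,\qquad\liminf_{|x|\to\infty}\frac{W(x)}{\log|x|}>0.
\end{equation*}
The last two conditions hold whenever both limits in \eqref{gap} are positive and finite. Under {\bf (L)} we have $\ell\le C(W+1)$ and, for $r,s\ge1$ and $\theta\in\Sph$,
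\begin{equation}\label{radial}
W(r\theta)\le C\log(er),\qquad|W(r\theta)-W(s\theta)|\le\Lambda|\log(r/s)|.
\end{equation}

Let $d\ge2$; the case $d=1$ is contained in Theorem \ref{thm:critical}. For a function $G$ on $\Sph$ and $0<\delta\le1$, let $S_\delta G(\theta)$ be its mean over the cap of centre $\theta$ and geodesic radius $\delta$. We define
\begin{equation*}
m(r,\theta,\delta)=S_\delta[W(r\,\cdot)](\theta),\qquad\tau_k=\liminf_{r^d\delta^k\to\infty}\frac{m(r,\theta,\delta)}{2\log(r^d\delta^k)},
\end{equation*}
where the lower limit runs over all $r\ge1$, $\theta\in\Sph$ and $0<\delta\le1$.

\begin{theorem}[value of the critical temperature]\label{thm:temperature}
Let $d\ge2$ and let $W$ satisfy {\bf (L)}. Then ground states exist for every $\eps<\ec$, and
\begin{equation*}
0<\tau_1\le\ec\le\eg\le\tau_{d-1}<\infty.
\end{equation*}
In particular, $\ec=\eg=\tau_1$ if $d=2$.
\end{theorem}

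\begin{remark}\label{rem:example}
If $W(r\theta)/\log r\to L(\theta)$ uniformly, then $\tau_1=\tau_{d-1}=\min L/(2d)$ in every dimension. In general thin caps matter. Take $d=2$ and $W=\log(1+|x_1|^{L_1}+|x_2|^{L_2})$ with $1<L_1<L_2$. Then $\min_\theta m=\max\{L_1\log r,L_2\log(r\delta)\}+O(1)$, and so
\[
\ec=\frac{L_1L_2}{2(L_1+L_2)}.
\]
Here \eqref{gap} is the whole interval $L_1/4\le\eps\le L_2/4$.
\end{remark}

The lower bound rests on the following estimate.

\begin{lemma}\label{lem:directions}
Let $f$ be a probability density with $\hat f\in L^1$, let $\chi\in C_{\mathrm c}^\infty(0,\infty)$ and $r>0$, and put $F(\theta)=\int_0^\infty\chi(t/r)f(t\theta)t^{d-1}\,dt$. Then
\begin{equation*}
\|F-S_\delta F\|_{L^1(\Sph)}\le C_\chi\,\delta\,r^d\,\|\hat f\|_{L^1}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Psi(s)=\int_0^\infty\chi(t)t^{d-1}e^{2\pi ist}\,dt$, which is a Schwartz function, and let $G_\xi(\theta)=\Psi(\xi\cdot\theta)$. Fourier inversion gives $F=r^d\int\hat f(\xi)G_{r\xi}\,d\xi$. In polar coordinates about $\xi$,
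\begin{equation*}
\|\nabla G_\xi\|_{L^1(\Sph)}=|\mathbb S^{d-2}|\int_0^\pi|\Psi'(|\xi|\cos\varphi)|\,|\xi|\sin^{d-1}\varphi\,d\varphi\le|\mathbb S^{d-2}|\,\|\Psi'\|_{L^1(\R)},
\end{equation*}
uniformly in $\xi$. Every smooth $G$ satisfies $\|G-S_\delta G\|_{L^1}\le\delta\|\nabla G\|_{L^1}$, as one sees by integrating $|\nabla G|$ along the geodesics from $\theta$ and using rotation invariance. We apply this to $G_{r\xi}$ and integrate in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:temperature}}]
Existence follows from Lemma \ref{lem:subcritical}. Hypothesis {\bf (L)} gives $\tau_1>0$, and taking $\delta=1$ gives $\tau_{d-1}<\infty$. Fix $0<\tau<\tau_1$ and $0<\eta<1$. Since $m\ge0$, we have
\begin{equation}\label{capbound}
m(r,\theta,\delta)\ge2\tau\log(r^d\delta)-C\qquad\text{for all }r,\theta,\delta.
\end{equation}

\textit{Step 1.} We show that every probability density $f$ with $\hat f\in L^1$ satisfies
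\begin{equation}\label{key}
(1+\eta)\ird Wf\ge2\tau\log N-C_\eta,\qquad N:=1/\|\hat f\|_{L^1}.
\end{equation}
We may assume that $N\ge1$ and $\int Wf<\infty$. Choose a nonnegative $\chi\in C_{\mathrm c}^\infty(e^{-1},e)$ with $\sum_{k\in\Z}\chi(t/r_k)=1$, where $r_k=e^k$. For $k\ge1$ let $F_k$ be the function of Lemma \ref{lem:directions} with $r=r_k$, and put
\begin{equation*}
p_k=\int_{\Sph}F_k,\qquad p_0=1-\sum_{k\ge1}p_k,\qquad\delta_k=\min\{1,Nr_k^{-d}k^{-3}\}.
\end{equation*}
We use \eqref{radial} and the symmetry of $S_\delta$, and then \eqref{capbound} and Lemma \ref{lem:directions}:
\begin{align*}
\ird\chi(|z|/r_k)Wf\,dz&\ge\int_{\Sph}m(r_k,\theta,\delta_k)F_k(\theta)\,d\theta-Ck\|F_k-S_{\delta_k}F_k\|_{L^1}-\Lambda p_k\\
&\ge p_k\big(2\tau\log(r_k^d\delta_k)-C\big)-Ck^{-2}.
\end{align*}
Now $\log(r_k^d\delta_k)\ge\log N-3\log k-\log^+(N/r_k^d)$, and $\log N-\log^+(N/r_0^d)=0$. Summing over $k$,
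\begin{equation*}
\ird Wf\ge2\tau\log N-6\tau\sum_{k\ge1}p_k\log k-2\tau\sum_{k\ge0}p_k\log^+\frac N{r_k^d}-C.
\end{equation*}
Since $f\le1/N$, we have $p_k\le Cr_k^d/N$ for all $k\ge0$, so the last sum is bounded. Since $\sum kp_k\le C(1+\int Wf)$ and $\log k=o(k)$, we also have $6\tau\sum p_k\log k\le\eta\int Wf+C_\eta$. This proves \eqref{key}.

\medskip
\textit{Step 2.} We show that $\ec\ge\tau_1$. Let $\rho\in\A$. We may assume that $\E(\rho)<0$, since otherwise $E_\eps(\rho)\ge0$. For $j\in\Z$ let $D_j=\{e^{-j-1}<\rho\le e^{-j}\}$ and $b_j=\int_{D_j}\rho$. When $b_j>0$, let $\rho^j=\rho 1_{D_j}/b_j$, so that $\|\rho^j\|_{L^2}^2\le e^{-j}/b_j$. Then
\[
f_\rho=\sum_{i,j}b_ib_jf_{ij},\qquad f_{ij}(z)=\ird\rho^i(x+z)\rho^j(x)\,dx,
\]
and $\|\hat f_{ij}\|_{L^1}\le\|\rho^i\|_{L^2}\|\rho^j\|_{L^2}$ by Plancherel's theorem. Applying \eqref{key} to each $f_{ij}$ gives
\begin{equation*}
(1+\eta)\ird Wf_\rho\ge2\tau\sum_jb_j(j+\log b_j)-C_\eta.
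\end{equation*}
Here $\sum jb_j\ge-\E(\rho)-1$. By \eqref{young}, $-\sum b_j\log b_j\le\eta\sum|j|b_j+C_\eta$. Finally, using $\E^+\le\E^-$, \eqref{carleman} and $\ell\le C(W+1)$,
\[
\sum_j|j|b_j\le2\E^-(\rho)+1\le C\Big(1+\ird Wf_\rho\Big).
\]
Therefore $(1+C\eta)\W(\rho)+\tau\E(\rho)\ge-C_\eta$, with $C$ independent of $\eta$. Thus $\ec\ge\tau/(1+C\eta)$. We let $\eta\to0$ and $\tau\to\tau_1$.

\medskip
\textit{Step 3.} We show that $\eg\le\tau_{d-1}$. Fix $K\ge2$ and $(r,\theta,\delta)$ with $r^d\delta^{d-1}\ge1$, and write $m=m(r,\theta,\delta)$. For $e\in\Sph$ let $\gamma_e$ be the centred Gaussian for which $f_{\gamma_e}$ is the law of
\[
Z=r\zeta_1e+r\delta K^{-2}\zeta',
\]
where $\zeta_1$ and $\zeta'$ are independent standard Gaussians in $\R$ and $e^\perp$. Then $\E(\gamma_e)\le-\log(r^d\delta^{d-1})+C_K$ and $f_{\gamma_e}\le C_K$. Put $\omega=\operatorname{sgn}(\zeta_1)Z/|Z|$. We have $\Ex|\log(|Z|/r)|\le C$. So \eqref{radial} and the local integrability of $W$ give $\Ex W(Z)\le\Ex W(r\omega)+C_K$.

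Now choose $e$ uniformly at random in the cap $\Gamma'$ of centre $\theta$ and radius $(1-1/K)\delta$. If $e$ were uniform on the sphere, so would be $\omega$. Hence the density of $\omega$ is at most $1/|\Gamma'|$. On the event $|\zeta'|\le K|\zeta_1|$, which has probability at least $1-C/K$, the vector $\omega$ lies in the cap $\Gamma$ of centre $\theta$ and radius $\delta$. Since $|\Gamma|\le(1+C/K)|\Gamma'|$ and $\log r\le C(m+1)$,
\begin{equation*}
\Ex W(r\omega)\le\Big(1+\frac CK\Big)m+\frac CK\log(er)\le\Big(1+\frac{C'}K\Big)m+C',
\end{equation*}
with $C'$ independent of $K$. So for some $e$,
\[
E_\eps(\gamma_e)\le\frac12\Big(1+\frac{C'}K\Big)m-\eps\log(r^d\delta^{d-1})+C_K.
\]
If $\eps>\tau_{d-1}$ and $K$ is large, this tends to $-\infty$ along a sequence realizing $\tau_{d-1}$.
\end{proof}

\section{Failure of the Gaussian test}

The next result shows that the identity $\ec=\eg$ is special to low dimension, and that Gaussians do not decide the case $\eps=\ec$.

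\begin{theorem}[Gaussians do not detect unboundedness]\label{thm:counter}
There are smooth potentials satisfying {\bf (L)} and $x\cdot\nabla W\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] For each $d\ge3$, there is one with $\ec<\eg$.
\item[(ii)] For each $d\ge2$, there is one with $x\cdot\nabla W\to d$ at infinity, so that $\ec=1/2$, for which $E_{1/2}$ is bounded below on Gaussians but not on $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1.} We describe the construction. Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,1]$, $\beta=1$ on $[2,\infty)$ and $0\le\beta'\le2$. We take
\begin{equation*}
W(x)=\frac d2\log(1+|x|^2)-\sum_{j\ge1}P_j(x),\qquad P_j(x)=a_j\,\phi_j\Big(\frac x{|x|}\Big)\,\beta\Big(\frac{\log|x|}{T_j}\Big).
\end{equation*}
Here $\phi_j$ is smooth and even, $|\phi_j|\le1$, $T_j\ge8a_j>0$ and $T_{j+1}>2T_j$. The functions $x\cdot\nabla P_j$ have disjoint supports outside $B_1$ and are bounded by $2a_j/T_j\le1/4$. So $W$ satisfies {\bf (L)} and $x\cdot\nabla W\ge0$. If $a_j/T_j\to0$, then $x\cdot\nabla W\to d$, and $\ec=1/2$ by Theorem \ref{thm:temperature}.

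Let $\gamma$ be a Gaussian and let $Z$ have law $f_\gamma$. In principal axes $Z=(s_1\zeta_1,\dots,s_d\zeta_d)$, with $s_1\ge\dots\ge s_d>0$ and $\zeta$ a standard Gaussian. Put $u=s_1/s_2$. Since $\Ex\log|Z|\ge\log s_1-C$ and $\E(\gamma)=-\sum\log s_i+C$,
\begin{equation}\label{gauss}
2E_{1/2}(\gamma)\ge(d-1)\log u-\sum_j\Ex P_j(Z)-C.
\end{equation}

Our competitors consist of a core and a halo. Given $t_j\ge2$, let $R_j=e^{2T_j+t_j}$. Let $\rho^j$ put mass $1/2$ uniformly on the ball of radius $e^{-t_j}R_j/32$ about the origin, and mass $1/2$ uniformly on a set $H_j\subset B_{R_j}\setminus B_{R_j/2}$. The logarithmic part of $W$ has integral at most $d\log R_j-\frac d4t_j+C$ against $f_{\rho^j}$. Also $\E(\rho^j)\le-\frac d2(\log R_j-t_j)-\frac12\log|H_j|+C$. Hence
\begin{equation}\label{halo}
2E_{1/2}(\rho^j)\le\frac d4t_j+\frac12\log\frac{R_j^d}{|H_j|}-\sum_i\ird P_if_{\rho^j}+C.
\end{equation}
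If $x\in H_j$ and $y$ is in the core, then $|x-y|\ge e^{2T_j}$, and the angle between $x-y$ and $x$ is at most $e^{-t_j}/8$. We shall choose $H_j$ so that $P_j(x-y)=a_j$ for all such pairs. They then contribute $a_j/2$ to $\int P_jf_{\rho^j}$.

\medskip
\textit{Step 2.} Let $d\ge3$ and $a=\frac d2+\frac14<d-1$. Fix $0<\kappa\le\frac1{8(d-1)}$ so small that $a\le(d-1)(1-\kappa)(1-2\kappa)$. Put
\[
t_j=\kappa^{-j-1},\qquad\delta_j=e^{-t_j},\qquad a_j=at_j,
\]
and take $T_j=8a_j$ for (i) and $T_j=8ja_j$ for (ii). Let $\Theta_j$ be a maximal symmetric $\delta_j^{1-\kappa}$-separated subset of $\Sph$. Let $\phi_j\ge0$ equal $1$ within distance $\delta_j$ of $\Theta_j$ and vanish beyond distance $2\delta_j$.

Let $H_j$ be the part of the annulus whose directions are within $\delta_j/2$ of $\Theta_j$. Then $|H_j|\ge C^{-1}R_j^d\delta_j^{\kappa(d-1)}$. All the $P_i$ are nonnegative, so \eqref{halo} gives
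\begin{equation*}
2E_{1/2}(\rho^j)\le\Big(\frac d4+\frac{\kappa(d-1)}2-\frac a2\Big)t_j+C\le-\frac{t_j}{16}+C.
\end{equation*}
In case (i) we have $|\E(\rho^j)|\le Ct_j$. So $E_\eps(\rho^j)\to-\infty$ also for $\eps$ slightly less than $1/2$, and $\ec<1/2$.

It remains to bound $E_{1/2}$ on Gaussians. Let $\omega=Z/|Z|$. We claim that
\begin{equation}\label{anticonc}
\Ex\phi_j(\omega)\le C(\delta_j^{1-\kappa}u+\delta_j^\kappa).
\end{equation}
Let $O_t$ be the rotation by the angle $t$ in the plane of the first two principal axes. The derivative of $f_\gamma$ along this flow is $\pm(s_2^{-2}-s_1^{-2})z_1z_2f_\gamma$, whose $L^1$ norm is at most $u$. Thus $\Ex\phi_j(\omega)\le\Ex\phi_j(O_t\omega)+tu$.

We average this over $0\le t\le\delta_j^{1-\kappa}/2$. Since $\delta_j^{1-\kappa}>8\delta_j$, the arc $t\mapsto O_t\omega$ meets at most one of the caps that support $\phi_j$. It spends a time at most $C\delta_j/\varrho$ there, where $\varrho^2=\omega_1^2+\omega_2^2$. Finally $\varrho^{-2}\le|\zeta|^2/(\zeta_1^2+\zeta_2^2)$, so $\Ex\varrho^{-1}\le C$. This proves \eqref{anticonc}.

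By \eqref{anticonc}, the indices with $\delta_j^{1-2\kappa}u\le1$ contribute at most $C\sum t_je^{-\kappa t_j}<\infty$ to the sum in \eqref{gauss}. The other indices satisfy $t_j<\log u/(1-2\kappa)$. They contribute at most
\[
\frac{a\log u}{(1-\kappa)(1-2\kappa)}\le(d-1)\log u.
\]
So $E_{1/2}$ is bounded below on Gaussians, and $\eg\ge1/2$. This proves (i), and (ii) for $d\ge3$.

\medskip
\textit{Step 3.} Let $d=2$ and let $\theta$ be the polar angle. Let $\phi$ be smooth and $2\pi$-periodic with mean zero, with $|\phi|\le1$ and $\phi=1$ on $[-1,1]$. Choose integers $n_j\ge8$ and put
\[
\phi_j=\phi(2n_j\theta),\qquad t_j=\log n_j,\qquad a_j=t_j+\tfrac12\log t_j,\qquad T_j=2^{j+2}a_j.
\]
We let $n_j$ grow so fast that $\sum_{i<j}a_i\le\frac18\log t_j$. Then $T_{j+1}>\log(2R_j)$, so $P_i$ vanishes on the support of $f_{\rho^j}$ for $i>j$.

Let $H_j$ be the part of the annulus where $2n_j\theta\in[-\frac12,\frac12]+2\pi\Z$. Its area is a fixed multiple of $R_j^2$. The pairs inside the core contribute zero to $\int P_jf_{\rho^j}$, because $\phi$ has mean zero. For the pairs inside the halo, let $\mu$ be the uniform density on $H_j$, so that $f_\mu\le\|\hat f_\mu\|_{L^1}\le CR_j^{-2}$. We use the partition of unity of Section 3 and Lemma \ref{lem:directions} with $\delta=\pi/(2n_j)$, for which $S_\delta\phi_j=0$. A scale $r_k$ with $eR_j/n_j\le r_k\le2eR_j$ contributes at most $Ca_jn_j^{-1}r_k^2R_j^{-2}$ to $|\int P_jf_\mu|$. The smaller scales carry mass at most $Cn_j^{-2}$. So $|\int P_jf_\mu|\le Ca_j/n_j\le C$, and \eqref{halo} gives
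\begin{equation*}
2E_{1/2}(\rho^j)\le\frac{t_j-a_j}2+\frac18\log t_j+C=-\frac18\log t_j+C\longrightarrow-\infty.
\end{equation*}

We turn to Gaussians. Measured from the long axis, the angle of $Z$ has density
\[
\frac1{2\pi}\,\frac{u}{\cos^2\theta+u^2\sin^2\theta}=\frac1{2\pi}\,\frac{1-\varrho^2}{1-2\varrho\cos2\theta+\varrho^2},\qquad\varrho=\frac{u-1}{u+1}\le e^{-2/u}.
\]
Hence $2n\theta$, modulo $2\pi$, has as density a Poisson kernel with parameter $\varrho^n$. This kernel is at least $\frac1{2\pi}\frac{1-\varrho^n}{1+\varrho^n}\ge\frac1{2\pi}\tanh(n/u)$. As $1-\phi$ is nonnegative with mean one, $\Ex\phi_j\le1-\tanh(n_j/u)$. Replacing $\log|Z|$ by $\log s_1$ in the argument of $\beta$ changes $\Ex P_j(Z)$ by at most $Ca_j/T_j$, which is summable. Therefore
\begin{equation*}
\sum_j\Ex P_j(Z)\le\sum_ja_j\big(1-\tanh(n_j/u)\big)+C.
\end{equation*}
The terms with $n_j>u^2$ are at most $2a_je^{-2\sqrt{n_j}}$ and have a bounded sum. If there are other terms, let $j$ be the last index with $n_j\le u^2$, and let $y=n_j/u\le\sqrt{n_j}$. These terms add up to at most $t_j+\log t_j-t_j\tanh y$. We have
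\[
t_j\tanh y\ge\log(t_jy)-C.
\]
Indeed, $\tanh y\ge y/2$ for $y\le1$, while $\tanh y\ge3/4$ and $\log y\le t_j/2$ for $1\le y\le\sqrt{n_j}$. So the sum is at most $t_j-\log y+C=\log u+C$, and \eqref{gauss} is bounded below.
\end{proof}

\section{Sharp conditions at the critical temperature}

In view of Theorem \ref{thm:counter}, we now limit the angular oscillation of the potential. We say that $W$ satisfies {\bf (R)} if there are $C,R_0>0$ and $0<c\le1$ such that
\begin{equation*}
W(y)\le W(x)+C\Big(1+\log\frac{|x|}{|y|}\Big)\qquad\text{whenever }R_0\le|y|\le c|x|.
\end{equation*}
This holds if $W$ is a nondecreasing function of a norm. It also holds if $|x||\nabla W(x)|$ is bounded at infinity, and hence under {\bf (L)} if $W$ is radial or $d=1$.

\begin{theorem}[boundedness and existence at all temperatures]\label{thm:critical}
Let $d\ge1$ and $\eps>0$, and let $W$ satisfy {\bf (H)}. Let $V$ be as in \eqref{defV} and put $v=\liminf_{|x|\to\infty}V(x)$.
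\begin{enumerate}
\item[(i)] If $V\to-\infty$ at infinity, then $E_\eps$ is not bounded below. If $v>-\infty$, it is bounded below. If $v=+\infty$, there is a ground state.
\item[(ii)] If $W$ satisfies {\bf (R)}, then $E_\eps$ is bounded below if and only if $v>-\infty$. Consequently
\begin{equation*}
\ec=\liminf_{|x|\to\infty}\frac{W(x)}{2d\log|x|},
\end{equation*}
and ground states exist at all temperatures below $\ec$.
\item[(iii)] Let $v$ be finite. Suppose that, at infinity, either $V\to v$, or $V$ is $C^1$ and $|x||\nabla V|\to0$. Then there is a ground state if and only if
\begin{equation}\label{threshold}
E_\eps(\rho)\le\eps c_d+\frac v2\qquad\text{for some }\rho\in\A.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Part {\rm(i)} contains \cite[Theorem 6.1]{CDP}, whose hypotheses force $V\to\pm\infty$. A condition of the form $v=+\infty$ appears in \cite[Remark 6.2]{CDP}, where it is used for boundedness and tightness but not for attainment. If $W$ is radial and $x\cdot\nabla W\to L\in(0,\infty)$, then at $\eps=L/(2d)$ the theorem covers each of the cases $v=-\infty$, $v\in\R$ and $v=+\infty$. Remark {\rm\ref{rem:example}} shows that {\bf (R)} cannot be dropped from {\rm(ii)}.
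\end{remark}

\begin{proof}[Proof of Theorem {\rm\ref{thm:critical}}]
(i) The function $f_h$ is bounded and $V$ is locally integrable. So, for fixed $R$, the region $|\lambda z|\le R$ contributes $O(\lambda^{-d})$ to the integral in \eqref{split} for $\rho=h$. If $V\to-\infty$, it follows that $E_\eps(h_\lambda)\to-\infty$ as $\lambda\to\infty$.

If $v>-\infty$, then $V$ is bounded below, because $W\ge0$. Lemma \ref{lem:alternative} applies, with $g\ge v$. Thus the energy is bounded below, and
\begin{equation}\label{noGS}
\inf E_\eps\ge\eps c_d+\frac v2\qquad\text{if there is no ground state.}
\end{equation}
The inequality is impossible when $v=+\infty$.

(ii) For large $|x|$, let $\rho$ be uniform on $B_{c|x|/2}$. Then $f_\rho$ is supported in $\overline{B_{c|x|}}$ and bounded by $C|x|^{-d}$. By {\bf (R)} and local integrability, $\int Wf_\rho\le W(x)+C$. Hence $\inf E_\eps\le\frac12V(x)+C$, which together with (i) proves the equivalence. The remaining claims follow because $v=+\infty$ for $\eps$ below the stated value and $v=-\infty$ for $\eps$ above it.

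(iii) Choose $x_n\to\infty$ with $V(x_n)\to v$, and let $\lambda_n=|x_n|$. Under either assumption, $V(\lambda_nz)\to v$ for every $z\ne0$. Moreover, there is $R$ such that $|V(\lambda_nz)|\le C(1+|\log|z||)$ for $|\lambda_nz|\ge R$. By \eqref{split} and dominated convergence, $E_\eps(h_{\lambda_n})\to\eps c_d+v/2$. So any ground state satisfies \eqref{threshold}. Conversely, if there were no ground state, \eqref{noGS} would make any $\rho$ satisfying \eqref{threshold} a ground state, which is absurd.
\end{proof}

\section{An integral condition on the virial}

We finally give conditions that can be read directly from the potential. We write
\[
q(x)=x\cdot\nabla W(x)-2d\eps=x\cdot\nabla V(x).
\]

\begin{theorem}[integral condition for existence]\label{thm:virial}
Let $d\ge1$ and $\eps>0$. Let $W$ satisfy {\bf (H)} and be differentiable away from the origin.
\begin{enumerate}
\item[(i)] Suppose that $V$ is bounded below and $q^-\in L^1(\R^d)$. If $\ird q\in(0,\infty]$, then there is a ground state.
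\item[(ii)] Suppose that $W$ is radial and nondecreasing. If $\int_{B_r}q\le0$ for all $r>0$, then there is no ground state.
\end{enumerate}
\end{theorem}

Part (i) requires neither symmetry nor {\bf (R)}. Its first two assumptions hold whenever $q$ is locally integrable and nonnegative outside a ball.

\begin{corollary}[necessary and sufficient condition]\label{cor:iff}
Let $W$ be radial, satisfy {\bf (H)} and be differentiable away from the origin. Suppose that $rW'(r)$ is nonnegative, nondecreasing on $(0,r_*)$ and nonincreasing on $(r_*,\infty)$, for some $r_*\in(0,\infty]$. Then, for every $\eps>0$, the energy $E_\eps$ has a ground state if and only if \eqref{intcond} holds.
\end{corollary}

\begin{proof}[Proof of Theorem {\rm\ref{thm:virial}}]
\textit{Step 1.} We begin with (i), and assume that there is no ground state. For almost every $x$ the integral $\int_1^\infty q^-(tx)\,dt/t$ is finite. For such $x$ the lower limit defining $g$ is a limit, and
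\begin{equation*}
g(x)-V(x)=\int_1^\infty q(tx)\,\frac{dt}t.
\end{equation*}
Since $\int q^\pm(tx)\,dx=t^{-d}\int q^\pm$, we obtain
\begin{equation}\label{mass}
(g-V)^-\in L^1(\R^d),\qquad\ird(g-V)=\frac1d\ird q>0.
\end{equation}

Let $\sigma$ be given by Lemma \ref{lem:alternative}. For bounded $\mu\in\A_{\log}$, \eqref{split} and the homogeneity of $g$ give
\begin{equation*}
\inf E_\eps\le E_\eps(\mu_\lambda)\le E_\eps^\infty(\mu)+\tfrac12\lambda^{-d}\|f_\mu\|_{L^\infty}\|(g-V)^-\|_{L^1}.
\end{equation*}
Letting $\lambda\to\infty$ and then using truncations, we get $\inf E_\eps\le E_\eps^\infty(\mu)$ for all $\mu\in\A_{\log}$. So $\sigma$ minimizes $E_\eps^\infty$, and $E_\eps^\infty(\sigma)=\inf E_\eps$.

\medskip
\textit{Step 2.} As in \eqref{EL}, the function $\eps\log\sigma+(2d\eps\log|\cdot|+g)*\sigma$ is constant on $\{\sigma>0\}$. The convolution is bounded below, by \eqref{sing1} and because $g$ is bounded below. Hence $\sigma$ is bounded. So $f_\sigma$ is bounded and continuous, with $f_\sigma(0)>0$. By \eqref{split},
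\begin{equation}\label{expansion}
2\lambda^d\big(E_\eps^\infty(\sigma)-E_\eps(\sigma_\lambda)\big)=\ird(g-V)(x)f_\sigma(x/\lambda)\,dx.
\end{equation}
By \eqref{mass} and Fatou's lemma, the lower limit of the right-hand side as $\lambda\to\infty$ is at least $\frac1df_\sigma(0)\int q>0$. Thus $E_\eps(\sigma_\lambda)<\inf E_\eps$ for large $\lambda$. This contradiction proves (i).

\medskip
\textit{Step 3.} We prove (ii). Suppose that $\rho$ is a ground state. Each sublevel set of $W$ is a centred ball, the whole space or a null set. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}, applied to these sets, shows that symmetric decreasing rearrangement does not increase $\W$. It also preserves $\E$. So we may assume that $\rho$ is radial and nonincreasing, and then so is $f_\rho$. Hence
\[
f_\rho=\int_0^\infty\frac{1_{B_r}}{|B_r|}\,d\nu(r)\quad\text{a.e.}
\]
for a probability measure $\nu$ on $(0,\infty)$. By \eqref{EL}, $\rho$ is bounded, and $2f_\rho(0)-2f_\rho(z)=\|\rho(\cdot+z)-\rho\|_{L^2}^2>0$ for $z\ne0$. Therefore $\nu$ charges every interval $(0,r)$.

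The mean of $V$ over $B_s$ has derivative $s^{-1}|B_s|^{-1}\int_{B_s}q$ with respect to $s$. It follows that
\begin{equation*}
E_\eps(\rho_2)-E_\eps(\rho)=\frac12\int_0^\infty\int_r^{2r}\Big(\frac1{|B_s|}\int_{B_s}q\Big)\frac{ds}s\,d\nu(r),
\end{equation*}
where $\rho_2$ is the dilation of $\rho$ by $2$. The integrand is nonpositive by assumption. It is negative for small $s$, because the mean of $x\cdot\nabla W$ over $B_s$ is at most $d(W(s)-W(0^+))$, which tends to zero. So $E_\eps(\rho_2)<E_\eps(\rho)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:iff}}]
The function $q$ is locally bounded and eventually monotone, so $\int q$ is well defined in $[-\infty,\infty]$. If $\lim_{r\to\infty}q<0$, then $\int q=-\infty$ and $V\to-\infty$, and there is no ground state by Theorem \ref{thm:critical}(i). Otherwise there is $r_0\in[0,\infty]$ such that $q\le0$ for $r<r_0$ and $q\ge0$ for $r>r_0$. If $\int q>0$, then $r_0<\infty$ and Theorem \ref{thm:virial}(i) applies. If $\int q\le0$, then $\int_{B_r}q\le0$ for all $r$, and Theorem \ref{thm:virial}(ii) applies.
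\end{proof}

\begin{remark}
For $L>0$ and $b\ge0$, consider
\begin{equation*}
W(x)=\frac L2\Big(\log(1+|x|^2)+\frac{b|x|^2}{1+|x|^2}\Big).
\end{equation*}
Its virial is $L(1-w)(1+bw)$ with $w=(1+|x|^2)^{-1}$, so Corollary {\rm\ref{cor:iff}} applies. For every $b$ we have $\ec=L/(2d)$, and the energy is bounded below at this temperature. There $q=L((b-1)w-bw^2)$. Hence a critical ground state exists if and only if $b>2$ when $d=1$, and if and only if $b>1$ when $d\ge2$.
\end{remark}

\begin{remark}
Without unimodality, \eqref{intcond} is not necessary. Take $W$ as in Corollary {\rm\ref{cor:iff}} with $0<\int q<\infty$, so that $g=v$ is constant. Then \eqref{expansion} with $h$ in place of $\sigma$ shows that \eqref{threshold} holds strictly. Add $\eta\psi(x/R)$ to $W$, where $\psi\ge0$ is a nonzero smooth radial function supported in an annulus. For small $\eta>0$ this preserves \eqref{threshold} for all $R$, while it lowers $\int q$ by $d\eta R^d\int\psi$. For large $R$ the new potential has a ground state, although $\int q<0$.
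\end{remark}

\end{document}
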